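\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\def\qed{\unskip\nobreak\hfill$\square$\medskip}
\def\ex{{\rm ex}}
\def\ed{{\rm ed}}
\def\LL{{\mathcal L}}
\def\E{{\mathbb E}\,}

\begin{document}

\title{One edge and two non-edges,\\
the stability of extremal graphs from a random partition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi showed that a $K_{p+1}$-free graph with $t$ fewer edges than the Tur\'an graph $T_{n,p}$
can be made $p$-partite by deleting at most $t$ edges.
We prove this with a random partition and one observation:
three vertices spanning one edge span two non-edges.
No extremal choice and no estimate of degrees is needed.

The same partition, with the Cauchy--Schwarz inequality in place of the Removal Lemma,
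gives a short, self-contained proof of the Erd\H os--Simonovits stability theorem
for arbitrary forbidden subgraphs.
\end{abstract}

\section{The Tur\'an problem and its stability}

Throughout, $G$ is a simple graph on a set $V$ of $n$ vertices, with $e(G)$ edges, and $p\geq 1$ is an integer.
We write $N(x)$ for the set of neighbors of $x$; no vertex is its own neighbor.
If $V_1,\dots,V_s$ partition $V$, then $K(V_1,\dots,V_s)$ is the graph in which two vertices are adjacent
exactly when their classes differ. Empty classes are permitted.
Among these graphs with $s\leq p$, the {\it Tur\'an graph} $T_{n,p}$, whose $p$ class sizes differ by at most one,
has the most edges.
For graphs $G$ and $H$ on $V$, the {\it edit distance} $\ed(G,H)$ counts the pairs that are edges of just one of them.

By Tur\'an's theorem~\cite{Tur}, a $K_{p+1}$-free graph has at most $e(T_{n,p})$ edges.
More generally, let $\LL$ be a family of graphs whose smallest chromatic number is $p+1$, and let
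$\ex(n,\LL)$ be the maximum of $e(G)$ over the $\LL$-{\it free} graphs, those with no subgraph in $\LL$.
The theorem of Erd\H os, Stone and Simonovits~\cite{ErdSim,ErdSto} says that
\begin{equation}\label{eq:ess}
 \ex(n,\LL)=e(T_{n,p})+o(n^2).
\end{equation}
The stability theorem of Erd\H os~\cite{Erd68} and Simonovits~\cite{Sim} describes the graphs that come near this bound.
{\it Given $\LL$ and $\varepsilon>0$, there are $\delta>0$ and $n_0$ such that every $\LL$-free graph $G$ with $n>n_0$ satisfies
\begin{equation}\label{eq:stab}
 e(G)\geq\Bigl(1-\frac1p\Bigr)\binom n2-\delta n^2
 \quad\Longrightarrow\quad
 \ed(G,T)\leq\varepsilon n^2
\end{equation}
for some copy $T$ of $T_{n,p}$ on $V$.}

F\"uredi~\cite{Fur} found a form of stability for $K_{p+1}$ that is valid for all $n$ (Theorem~\ref{th:main} below),
and deduced (\ref{eq:stab}) from it by the Removal Lemma.
The simplest earlier route to (\ref{eq:stab}) without regularity that we know is that of
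Balogh, Bushaw, Collares, Liu, Morris and Sharifzadeh~\cite{BBCLMS}.
They turn F\"uredi's argument into a nearly sharp lower bound on the number of cliques, by an induction on $p$ involving
weighted degree sums, H\"older's inequality and a quadratic minimization.
Following a remark of Samotij, they then apply a hypergraph theorem of Erd\H os~\cite{Erd64}.

Here we obtain Theorem~\ref{th:main}, (\ref{eq:ess}) and (\ref{eq:stab}) from a single identity, (\ref{eq:key}), which holds in every graph.
Because it needs no hypothesis on $G$, there is no need to remove the cliques beforehand, or to carry a count of them through an induction.
None of the cited results is used in the proofs.

\section{How to find a large $p$-partite subgraph at random}

Choosing the classes at random is the oldest way to find a large multipartite subgraph.
For the next theorem it is enough to choose one vertex of each class at random.

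\begin{theorem}[F\"uredi~\cite{Fur}]\label{th:main}
Let $G$ be a $K_{p+1}$-free graph with $n$ vertices and $e(T_{n,p})-t$ edges.
Then $G$ has a subgraph $H_0$ with $\chi(H_0)\leq p$ and
$$ e(H_0)\geq e(G)-t. $$
\end{theorem}

\begin{coro}[F\"uredi~\cite{Fur}]\label{co:main}
If $G$ is $K_{p+1}$-free and $e(G)\geq e(T_{n,p})-t$, then $\ed(G,K)\leq 3t$ for some $K=K(V_1,\dots,V_p)$.
\end{coro}

For sharper bounds when $t/n^2$ is small, see Kor\'andi, Roberts and Scott~\cite{KRS}.

F\"uredi's proof follows Erd\H os~\cite{Erd70} in splitting off, again and again, the non-neighbors of a vertex of maximum degree.
It bounds a degree sum in each class and adds up these bounds.
That proof is already short, and what we save in this section is its calculation.
We keep the splitting but take a random vertex, and the degree inequalities give way to a symmetry.

In the complement of $G$ this procedure is the pivot algorithm of Ailon, Charikar and Newman~\cite{ACN} for correlation clustering,
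and the idea of charging its errors to triples is theirs.
The identity (\ref{eq:key}) appears in that setting, with the same count, in
Balmaseda, Xu, Cao and Veldt~\cite[Lemma~3.1]{BXCV}.
Our contribution is to show that it yields the stability theorems; we have not seen this noted before.
Within extremal graph theory, averaging over the first vertex occurs in~\cite{BBCLMS} and, for $p=2$, in
Erd\H os, Faudree, Pach and Spencer~\cite{EFPS}.
A related random clique gives the probabilistic proof of Tur\'an's theorem in~\cite{AS}.

\medskip\noindent
{\bf Proof of Theorem~\ref{th:main} and Corollary~\ref{co:main}.}\quad
For the moment let $G$ be any graph, and put $U_1=V$.
As long as $U_i\neq\emptyset$, pick $x_i\in U_i$ uniformly at random and set
$$ V_i=U_i\setminus N(x_i),\qquad U_{i+1}=U_i\cap N(x_i). $$
Since $x_i\in V_i$, this ends with a partition $V_1,\dots,V_s$ of $V$. The vertices $x_1,\dots,x_s$ form a clique.
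Let $K=K(V_1,\dots,V_s)$, and call a pair {\it wrong} if $G$ and $K$ disagree on it.
Suppose that $a$ edges and $b$ non-edges of $G$ are wrong. We claim that
\begin{equation}\label{eq:key}
 \E b=2\,\E a .
\end{equation}

A pair $yz$ is {\it decided} at the first step that puts $y$ or $z$ into a class.
Condition on $U_i$, and let $y,z\in U_i$. Step $i$ decides $yz$ wrongly in just two cases:
\begin{itemize}
\item $yz$ is an edge of $G$, and $x_i$ is adjacent to neither of $y,z$;
\item $yz$ is a non-edge of $G$, and $x_i$ is adjacent to exactly one of $y,z$.
\end{itemize}
Together these say that $x_i,y,z$ are three distinct vertices spanning exactly one edge.
Every such triple in $U_i$ has one edge and two non-edges, and its three vertices are equally likely to be $x_i$.
So in expectation step $i$ errs on twice as many non-edges as edges. Summing over $i$ gives (\ref{eq:key}).

As $e(K)-e(G)=b-a$ and $\ed(G,K)=a+b$, it follows that for every graph
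\begin{equation}\label{eq:id}
 \E a=\E e(K)-e(G)\qquad\text{and}\qquad \E\ed(G,K)=3\,\E a .
\end{equation}
If $G$ is $K_{p+1}$-free, then $s\leq p$, so $e(K)\leq e(T_{n,p})$ and $\E a\leq t$.
Hence some outcome has $a\leq t$, and $H_0=G\cap K$ proves the theorem.
Likewise some outcome has $\ed(G,K)\leq 3t$. \qed

\section{An application of the Cauchy--Schwarz inequality}

When the forbidden graph is not complete, the procedure may run for more than $p$ steps.
We shall see that few vertices are left by then, because $G$ has few copies of $K_{p+1}$.
For a graph $H$, let $d(H)$ be the probability that a uniformly random map $V(H)\to V$ is a {\it homomorphism},
that is, takes every edge of $H$ to an edge of $G$.
Thus $G$ has $d(K_{p+1})\,n^{p+1}$ ordered cliques on $p+1$ vertices.

\begin{lemma}\label{le:few}
If $F$ has $f$ vertices, $\chi(F)=p+1$, and $G$ is $F$-free, then
$$ d(K_{p+1})^{2^{f-p-1}}\leq \frac1n\binom f2 . $$
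\end{lemma}

This is a weak form of a result of Erd\H os~\cite{Erd64}, and the following argument is standard.

\medskip\noindent
{\bf Proof.}\quad
Let $H'$ arise from a graph $H$ by {\it cloning} a vertex $v$, that is, by adding a new vertex with the same neighbors as $v$.
Let $q$ be the conditional probability that a random map is a homomorphism of $H$, given the images of all vertices but $v$.
The images of $v$ and its clone are independent, so
$$ d(H')=\E (q^2)\geq(\E q)^2=d(H)^2 . $$
Starting from $K_{p+1}$, a suitable sequence of $f-p-1$ clonings gives an $f$-vertex graph $F^*\supset F$.
No homomorphism from $F^*$ to $G$ is injective, hence $d(F^*)\leq\binom f2/n$. \qed

\noindent
{\bf Proof of (\ref{eq:ess}) and (\ref{eq:stab}).}\quad
Fix $F\in\LL$ with $\chi(F)=p+1$, let $G$ be $F$-free, and put $\rho=d(K_{p+1})^{1/(p+1)}$.
By Lemma~\ref{le:few}, $\rho\to0$ as $n\to\infty$, uniformly in $G$.

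Run the procedure of Section~2, and let $r=|U_{p+1}|$ be the number of vertices left after $p$ steps ($r=0$ if $s\leq p$).
If $r>0$, then $(x_1,\dots,x_{p+1})$ is an ordered clique.
Each such clique determines $U_1\supset\dots\supset U_{p+1}$ and occurs with probability
$$ \frac1{|U_1|\cdots|U_{p+1}|}\leq\frac1{r^{p+1}} , $$
so it contributes at most $1$ to $\E(r^{p+1})$.
(This is the principle of Knuth's estimate for the size of a search tree~\cite{Knu}.)
Thus $\E(r^{p+1})\leq(\rho n)^{p+1}$, and $\E r\leq\rho n$ by convexity.

If $s>p$, merge $V_p,\dots,V_s$ into one class.
This deletes at most $rn$ edges of $K$, and in every case we are left with a complete $p$-partite graph $K'$.
In particular $e(K)\leq e(T_{n,p})+rn$.
Writing $t=e(T_{n,p})-e(G)$, which may now be negative, we get from (\ref{eq:id})
\begin{equation}\label{eq:gen}
 0\leq \E a\leq t+\rho n^2
 \qquad\text{and}\qquad
 \E\ed(G,K')\leq 3t+4\rho n^2 .
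\end{equation}
The first part gives $e(G)\leq e(T_{n,p})+\rho n^2$. Since $T_{n,p}$ is $\LL$-free, (\ref{eq:ess}) follows.

For (\ref{eq:stab}) it remains to balance the classes.
Any complete $p$-partite graph $K'$ on $V$, with class sizes $n_1,\dots,n_p$, satisfies
\begin{equation}\label{eq:bal}
 \sum_i\Bigl(n_i-\frac np\Bigr)^2=2\bigl(M-e(K')\bigr),
 \qquad\text{where } M=\Bigl(1-\frac1p\Bigr)\frac{n^2}2 .
\end{equation}
In particular $e(T_{n,p})\leq M$.
Choose $0<\delta\leq1$ with $10\delta+6p\sqrt\delta\leq\varepsilon$, and $n_0$ such that $\rho\leq\delta$ and $\delta n\geq1$ whenever $n>n_0$.
The hypothesis of (\ref{eq:stab}) then gives $e(G)\geq M-2\delta n^2$, so $t\leq2\delta n^2$.
By (\ref{eq:gen}), some outcome has $\ed(G,K')\leq10\delta n^2$, and therefore $e(K')\geq M-12\delta n^2$.
By (\ref{eq:bal}), each $n_i$ is within $5\sqrt\delta\,n$ of $n/p$, hence within $6\sqrt\delta\,n$ of the class sizes of $T_{n,p}$.
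So moving at most $6p\sqrt\delta\,n$ vertices turns $K'$ into a copy $T$ of $T_{n,p}$.
A move changes fewer than $n$ pairs, whence
$\ed(G,T)\leq(10\delta+6p\sqrt\delta)\,n^2\leq\varepsilon n^2$. \qed

\end{document}
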